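\documentclass[a4paper]{jpconf}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PL}{P_\textsc{l}}
\newcommand{\curl}{\mathop\mathrm{curl}\nolimits}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{The long-wave limit of the Voronoi decomposition of vibrations in amorphous solids.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Voronoi decomposition calls a displacement of atoms transverse if it keeps the volume of every Voronoi cell. We prove that in a disordered solid this notion agrees with the usual one at long wavelengths. When the atoms are weighted by their cell volumes, a plane wave receives the wrong polarization with mean weight $O(q^2)$, uniformly in the size of the sample. It is enough to take any structure with bounded interatomic distances and voids and to shift its atoms independently at random, however slightly. Disorder cannot be omitted: in a simple cubic crystal with three atoms per cell a transverse wave stays one third longitudinal as $q\to0$. The proof rests on a geometric theorem. For almost all positions, volume can be passed between two adjacent cells, with all other volumes fixed, by moving only the atoms within a universal distance. We also prove that the longitudinal subspace of $N$ atoms has dimension exactly $N-1$ for almost all positions.
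\end{abstract}

\section{Introduction}

The polarization of vibrations is important for the transport of sound and heat in amorphous solids. For a plane wave it is defined through the wave vector. Most modes of a glass have no wave vector~\cite{Allen}, so they need another definition.

In 2015 Beltukov, Fusco, Tanguy and Parshin proposed to use the Voronoi cells of the atoms~\cite{BFTP}. The transverse displacements are those which preserve all cell volumes to first order, and the longitudinal ones form the orthogonal complement. In a numerical model of amorphous silicon they found a mainly longitudinal band between 7 and 15 THz. The method was then applied to the boson peak~\cite{BFPT} and was included in analysis software~\cite{PyMatterSim}. Orthogonal splittings based on bonds have recently been developed for silica~\cite{ROSA}.

However, to our knowledge it has not been proved that the Voronoi decomposition reduces to the usual one for long waves. The evidence in Refs.~\cite{BFTP,BFPT} is numerical agreement with the Debye law. There is a real obstacle. The Voronoi divergence is not exact on linear fields~\cite{Kincl}, and a pure shear changes the volumes of irregular cells at the same order as a compression does. A shear wave is nearly transverse only if small additional displacements can cancel all these changes exactly. We will see that in some crystals they cannot.

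In this paper we prove that in disordered structures they can, and we obtain the optimal order of the error. We also find the exact dimensions of the two subspaces. The results are stated in Section~2 and proved in Sections~3--5. Section~6 applies them to plane waves and to the density of states (DOS).

\section{Volume-weighted components of displacements}

Let $N$ atoms occupy a periodic cube of side $L$. We assume that any two atoms are at least $a$ apart and that every point is within a distance $b$ of an atom. We put $b=1$ and take $L>4$. Two atoms are \emph{neighbors} if their cells share a facet. Neighbors are at most 2 apart, and an atom has at most $D=D(a)$ of them. The letters $C$ and $c$ denote positive constants independent of $L$.

Let $V_i$ be the volume of cell $i$. Let $S_{ij}$, ${\bf c}_{ij}$ and ${\bf n}_{ij}$ be the area, centroid and outward normal of its facet with cell $j$, and put $w_{ij}=S_{ij}/r_{ij}$, where $r_{ij}=|{\bf r}_j-{\bf r}_i|$. A displacement $u$ changes the volumes by~\cite{BFTP,Serrano}
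\begin{equation}
 (Wu)_i=\sum_j w_{ij}\big[({\bf r}_j-{\bf c}_{ij})\cdot{\bf u}_j-({\bf r}_i-{\bf c}_{ij})\cdot{\bf u}_i\big].
 \label{eq:W}
\end{equation}
The matrix of Ref.~\cite{BFTP} is $A=V^{-1}W$, and the transverse subspace is $\ker A=\ker W$.

We identify $u$ with the field equal to ${\bf u}_i$ on cell $i$ and use its $L^2$ norm, $\|u\|^2=\sum_iV_i|{\bf u}_i|^2$. To a set of numbers $p_i$, which we call pressures, we assign the gradient
\begin{equation}
 (Gp)_i=\frac1{V_i}\sum_j w_{ij}(p_j-p_i)({\bf c}_{ij}-{\bf r}_i)
 =-\frac1{V_i}\frac{\partial}{\partial{\bf r}_i}\sum_jp_jV_j.
 \label{eq:G}
\end{equation}
Then $\sum_iV_i{\bf u}_i\cdot(Gp)_i=-p\cdot Wu$, so the range of $G$ is the orthogonal complement of $\ker W$. We denote the orthogonal projector onto this range by $\PL$. The same weighted projection appears in Voronoi methods for incompressible flow~\cite{Kincl}. The projector $\PL^0$ of Ref.~\cite{BFTP} has the same kernel but is orthogonal for the unweighted product. Our results cover both.

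Let $e_i$ be the vector with 1 at atom $i$ and 0 elsewhere.

\begin{theorem}\label{th:rank}
For almost every configuration (in the sense of Lebesgue measure) the following holds.

\noindent{\rm(a)} The matrix $A$ has rank $N-1$.

\noindent{\rm(b)} There is a radius $R$, depending only on $a$, such that for $L>2R+8$ and any neighbors $i,j$ the equation $Wd=e_i-e_j$ has a solution $d$ which moves only the atoms within distance $R$ of $i$.
\end{theorem}

We call a random sample with the above bounds $a,b$ \emph{disordered} if it has two more properties.
\begin{itemize}
\item[(i)] The configurations in two regions farther apart than a fixed length $\xi$ are independent.
\item[(ii)] For each fixed radius, the positions of the atoms found in a ball of that radius have a probability density bounded uniformly in $L$ and in the center of the ball.
\end{itemize}
For example, take any fixed structure, crystalline or amorphous, and shift each atom independently and uniformly in a ball of arbitrarily small radius. Below, the constants may depend on $a$, $\xi$ and the density bounds, and $\Ex$ is the average over samples.

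Let $Q$ be the usual longitudinal (Helmholtz) projector. It multiplies the Fourier component with ${\bf q}\ne0$ by ${\bf q}\otimes{\bf q}/q^2$ and removes the component with ${\bf q}=0$. Let $\Pi f$ be the displacement formed by the cell averages of a field $f$. We measure the strain of a displacement by
\[
 \gamma(u)^2=\sum_{\text{neighbors }i,j}|{\bf u}_i-{\bf u}_j|^2 .
\]

\begin{theorem}\label{th:limit}
Consider a disordered sample.

\noindent{\rm(a)} For every fixed periodic vector field $f\in H^1$,
\begin{equation}
 \Ex\,\|\PL\Pi f-Qf\|^2\le C\|\nabla f\|^2 .
 \label{eq:main}
\end{equation}
{\rm(b)} Let $u^1,\dots,u^m$ be orthonormal in $\mathbb R^{3N}$. They and their number may depend on the sample in any way, as eigenmodes do. For every $T\ge1$,
\begin{equation}
 \Ex\sum_n\|\PL u^n-Qu^n\|^2\le CT\,\Ex\sum_n\gamma(u^n)^2+CL^3\exp(-cT^{1/7}).
 \label{eq:modes}
\end{equation}
\end{theorem}

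\section{The rank of the matrix $A$}

For almost every configuration the Delaunay tessellation consists of tetrahedra and does not change under small displacements. Its edges join neighbors. Let ${\bf o}_{ij}$, ${\bf o}_{ijk}$ and ${\bf o}_\tau$ be the circumcenters of an edge, a face and a tetrahedron $\tau=(i,j,k,l)$. Subdividing the Voronoi cells at these points gives
\begin{equation}
 V_i=\sum_{\tau\ni i}v_{\tau,i},\qquad
 v_{\tau,i}=\frac16\sum_{(j,k,l)}\pm\det({\bf o}_{ij}-{\bf r}_i,\ {\bf o}_{ijk}-{\bf r}_i,\ {\bf o}_\tau-{\bf r}_i).
 \label{eq:v}
\end{equation}
The sum is over the six orders of the other vertices, and the sign compares $(i,j,k,l)$ with the orientation of $\tau$. The $v_{\tau,i}$ are rational functions. We may therefore study them at any positions, even where the tetrahedra no longer form a tessellation. A matrix of rational functions takes its largest rank at \emph{generic} positions, those with algebraically independent coordinates. So a lower bound on the rank may be proved at special positions. This way of arguing is familiar from rigidity theory and scene analysis~\cite{Whiteley}.

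We need some terminology. A \emph{forest} on a finite set $M$ of atoms gives each $v\in M$ a neighbor $\pi(v)$, its parent, so that every chain of parents ends at a root outside $M$. A \emph{scheme} is a forest together with a choice of a tetrahedron $\sigma(v)$ containing $v$ and $\pi(v)$ for each $v\in M$. Two atoms are \emph{joined} if they are connected by a chain of these tetrahedra, with consecutive ones sharing a vertex.

\begin{lemma}\label{le:pole}
Let $\mathcal T$ be a finite family of oriented tetrahedra with distinct vertex sets. Suppose that no nonempty proper subfamily has zero boundary as a simplicial chain. Put $E_p=\sum_{\tau\in\mathcal T}\sum_{i\in\tau}p_iv_{\tau,i}$. Let $M$ carry a scheme taken from $\mathcal T$, and let $\mathcal P$ be a linear space of pressures independent of the positions. Then at generic positions
\begin{equation}
 \dim\{p\in\mathcal P:\ \partial E_p/\partial{\bf r}_v=0,\ v\in M\}\le
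 \dim\{p\in\mathcal P:\ p\text{ is constant on each }\sigma(v)\}.
 \label{eq:dim}
\end{equation}
\end{lemma}

\noindent\emph{Proof. Step 1: flattening.} Write ${\bf r}_i=(\rho_i,\epsilon\zeta_i)$ with $\rho_i\in\mathbb R^2$. For $\tau=(0,1,2,3)$ put
\[
 \lambda_i=(-1)^i\det[(1,\rho_j)]_{j\ne i},\qquad
 J=\sum_i\lambda_i|\rho_i|^2,\qquad
 K_\tau=\frac{J^3}{\lambda_0\lambda_1\lambda_2\lambda_3}.
\]
Up to a factor, $\lambda=\lambda^\tau$ is the unique solution of $\sum\lambda_i=0$, $\sum\lambda_i\rho_i=0$. We extend it by zero outside $\tau$.

The quantity $|{\bf r}_i|^2-2{\bf o}_\tau\cdot{\bf r}_i$ is the same at the four vertices. Hence, as $\epsilon\to0$, the height of ${\bf o}_\tau$ is asymptotic to $J/(2\epsilon\,\lambda\cdot\zeta)$, and its horizontal part stays bounded. The other centers tend to their planar values. So $v_{\tau,0}$ is asymptotic to one third of this height times the signed area of the triangle bounded by the three lines $(\rho_j-\rho_0)\cdot y=|\rho_j-\rho_0|^2/2$. By the determinant formula for such a triangle, the area is $\pm J^2/(8\lambda_1\lambda_2\lambda_3)$. Both $v_{\tau,i}$ and $K_\tau$ change sign with the orientation. Therefore, with one common sign,
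\begin{equation}
 \pm48\,\epsilon E_p\ \longrightarrow\ \sum_\tau K_\tau\,\frac{\lambda^\tau\cdot p}{\lambda^\tau\cdot\zeta}.
 \label{eq:flat}
\end{equation}
The functions are rational, so their derivatives converge too. It suffices to prove (\ref{eq:dim}) for this limit, with $(\rho_i,\zeta_i)$ as positions.

Let $\rho_1,\rho_2,\rho_3$ approach a line, with coordinates $s_1,s_2,s_3$ along it. Let $\rho_0$ lie at signed distance $h$ from the line, and put $\Delta=(s_2-s_1)(s_3-s_1)(s_3-s_2)$. Then $\lambda_0\to0$, $J\to-h\Delta$ and $\lambda_1\lambda_2\lambda_3\to h^3\Delta$, so $K_\tau\sim-\Delta^2/\lambda_0$. This pole depends only on the oriented face $(1,2,3)$. Thus \emph{the sum of $K_\tau$ over a family with nonzero boundary is not identically zero.}

\emph{Step 2: selection.} Go through the $\sigma(v)$ in any order, and discard each one whose vertices are already joined by those kept. This leaves $\sigma_1,\dots,\sigma_m$, belonging to $v_1,\dots,v_m$, and does not change the right side of (\ref{eq:dim}). Fix generic $\rho$. Some class joined by $\sigma_1,\dots,\sigma_{l-1}$ contains a nonempty proper part of $\sigma_l$. Its indicator is orthogonal to the earlier $\lambda$'s but not to $\lambda^{\sigma_l}$. Hence the $\lambda^{\sigma_l}$ are linearly independent.

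They remain independent after restriction to $M$. Indeed, a variation $\delta\rho$ changes $\lambda^\sigma$ according to
\begin{equation}
 \sum_i\delta\lambda_i=0,\qquad \sum_i\delta\lambda_i\,\rho_i=-\sum_i\lambda_i\,\delta\rho_i .
 \label{eq:dl}
\end{equation}
By independence, the right sides for $\sigma_1,\dots,\sigma_m$ can be prescribed arbitrarily. So, as $\rho$ varies, the directions of the $\lambda^{\sigma_l}$ fill an open set of $m$-tuples of directions of zero-sum vectors on the $\sigma_l$. The determinant $\det(\lambda^{\sigma_l}_{v_k})$ is multilinear in these vectors. It equals 1 at the vectors $e_{v_l}-e_{\pi(v_l)}$, because a forest makes the matrix triangular. Hence it is nonzero for generic $\rho$.

\emph{Step 3: successive poles.} For $0\le k\le m$ let $\Lambda_k$ be the span of $\lambda^{\sigma_1},\dots,\lambda^{\sigma_k}$. Let $\mathcal P_k$ consist of the $p\in\mathcal P$ constant on each of $\sigma_1,\dots,\sigma_k$. Let $\mathcal U_k$ consist of the displacements supported on $M$ with $\sum_i\lambda^{\sigma_l}_i{\bf u}_i=0$ for $l\le k$. Let $E^k_p$ be the part of the sum (\ref{eq:flat}) with $\lambda^\tau\notin\Lambda_k$. For $\zeta\perp\Lambda_k$ away from the poles of $E^k_p$, put
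\[
 \mathcal N_k(\zeta)=\{p\in\mathcal P_k:\ \partial_uE_p^k=0\text{ for all }u\in\mathcal U_k\},
\]
and let $n_k$ be its smallest dimension. The left side of (\ref{eq:dim}) is at most $n_0$, and $n_m$ is at most the right side. We show that $n_k\le n_{k+1}$.

Put $\lambda=\lambda^{\sigma_{k+1}}$. Motion along $u\in\mathcal U_k$ preserves the directions of $\lambda^{\sigma_1},\dots,\lambda^{\sigma_k}$ and the condition $\zeta\perp\Lambda_k$. If $\lambda^\tau\in\Lambda_{k+1}\setminus\Lambda_k$, then $\lambda^\tau$ is a nonzero multiple of $\lambda$ modulo $\Lambda_k$. This persists for nearby $\rho$, since $\rho$ is generic. So for $p\in\mathcal P_k$ and along such motions
\begin{equation}
 E^k_p=\kappa(\rho)\,\frac{\lambda\cdot p}{\lambda\cdot\zeta}+E_p^{k+1},
 \label{eq:split}
\end{equation}
where $\kappa$ is the sum of $K_\tau$ over these $\tau$. For $k=0$ there is one such $\tau$, and for $k>0$ they form a nonempty family which omits $\sigma_1$. By Step 1, $\kappa\ne0$.

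Take $\zeta^0$ with $\dim\mathcal N_{k+1}(\zeta^0)=n_{k+1}$. Put $\zeta=\zeta^0+t\eta$, where $\eta\perp\Lambda_k$ and $\lambda\cdot\eta=1$. Along a sequence $t\to0$, some $n_k$-dimensional subspaces of $\mathcal N_k(\zeta)$ converge. Let $p(t)\to p$ with $p(t)$ in these subspaces. The derivatives of $E^{k+1}_{p(t)}$ stay bounded. By Step 2, the vector $\sum_i\lambda_i{\bf u}_i$ can be prescribed arbitrarily with $u\in\mathcal U_k$.

For a vertical $u$, differentiation of (\ref{eq:split}) gives $\lambda\cdot p(t)=O(t^2)$. For a horizontal $u$ it then gives $\partial_u\lambda\cdot p(t)=O(t)$. By (\ref{eq:dl}), $\lambda$ and these $\partial_u\lambda$ span all zero-sum vectors on $\sigma_{k+1}$. Hence $p$ is constant on $\sigma_{k+1}$. Finally, for $u\in\mathcal U_{k+1}$ the fraction in (\ref{eq:split}) is constant along $u$. The derivative of the first term is then $\partial_u\kappa\,(\lambda\cdot p(t))/t=O(t)$, and so $\partial_uE_p^{k+1}=0$. Thus the limit subspace lies in $\mathcal N_{k+1}(\zeta^0)$. \eop

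\noindent\emph{Proof of Theorem \ref{th:rank}(a).} The total volume is fixed, so the rank is at most $N-1$. The edges are shorter than $L/2$, so the periodic tessellation is a simplicial complex on the $N$ atoms. It triangulates a connected manifold, and every nonempty proper subfamily of its tetrahedra has nonzero boundary.

For a fixed tessellation the rational functions obey $V(s{\bf r};L)=s^3V({\bf r};L/s)$. Letting $s\to\infty$, we see that the generic rank is at least its value with all periodic shifts set to zero. To that case we apply Lemma~\ref{le:pole}, with a spanning tree rooted at one atom. Only constant pressures remain, so the rank is $N-1$. Each of the countably many tessellations has an exceptional set of measure zero. \eop

\section{The local transfer of volume}

Here we prove Theorem~\ref{th:rank}(b). We work with an infinite set of atoms with the bounds $a,b$ and a simplicial Delaunay tessellation, such as the periodic repetition of the sample. Distances and cells refer to this set. The \emph{equation at $v$} is $(Gp)_v=0$, written with the rational functions (\ref{eq:v}) and generic coordinates for all atoms.

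For a set $I$ of atoms, $\partial I$ is the set of its neighbors outside $I$, and $\bar I=I\cup\partial I$. We use two elementary facts. The atoms whose cells meet a connected region form a connected graph. The tetrahedra meeting a connected open region are connected through faces meeting it.

A tetrahedron has four vertices, so it can join more atoms than a forest edge does. We exploit this by the following \emph{exchange}. Let $Y$ be a union of trees of a forest on $M$, roots included. Suppose that a tetrahedron $\tau$ has a vertex outside $Y$ and two vertices in $Y$, at least one of them in $M$. We can name these two $v$ and $w$ so that $v\in M$ and $v$ is not an ancestor of $w$. Put $\pi(v)=w$ and $\sigma(v)=\tau$. Then $Y$ is still a union of trees with the same roots, and the other trees are unchanged. If the roots of $Y$ were already joined by other tetrahedra, all of $Y$ is now joined to an atom outside it.

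\begin{lemma}\label{le:copies}
Let $I$ be finite and connected. Take $|\partial I|$ copies of $I$, with independent generic positions and a common boundary $\partial I$. If pressures on $\partial I$ and on the copies satisfy the equations at all atoms of all copies, then they are all equal.
\end{lemma}

\noindent\emph{Proof.} Let $\mathcal T$ consist of the copies of the tetrahedra having a vertex in $I$. Identification of the copies maps a nonempty subfamily to a nonzero finite chain in the tessellation of $\mathbb R^3$. Such a chain has nonzero boundary, so Lemma~\ref{le:pole} applies.

We build a scheme one copy at a time. Choose a class of atoms of $\partial I$ joined so far, and root the next copy at one of them. Let $Y$ be this copy together with the class. Suppose that the class is not all of $\partial I$. The tetrahedra touching $I$ are connected through faces touching $I$. Follow such a chain from a tetrahedron containing a forest edge to one containing an atom outside $Y$. The first tetrahedron not contained in $Y$ allows an exchange, which reduces the number of classes. In the end all atoms are joined. \eop

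The next lemma allows us to omit the equations near some separated atoms and still join everything else to a surrounding shell.

\begin{lemma}\label{le:route}
There is $R_1=R_1(a)$ such that each atom $v$ lies in a finite connected set $I(v)$ with the following property. Let $M_0$ be the atoms whose cells lie in an open ball $B$, and let $\Sigma$ be the atoms whose cells meet its boundary. Suppose that the closed balls of radius $R_1$ around $v_1,\dots,v_s$ are disjoint and lie in $B$. Then the sets $\bar I(v_l)$ are disjoint subsets of $M_0$, and there is a scheme on $M_0\setminus\bigcup_l\bar I(v_l)$ which joins every atom of $M_0\setminus\bigcup_lI(v_l)$ to $\Sigma$.
\end{lemma}

\noindent\emph{Proof.} Call a finite connected set $I$ \emph{stable} if no finite connected superset has a smaller boundary. Every finite connected set lies in a stable one: take a connected superset with the smallest boundary. Its diameter is bounded in terms of the original diameter. Indeed, $\mathrm{diam}\,I\le C|\partial I|$, since every plane cutting the cells of $I$ meets a cell of $\partial I$.

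Let $I(v)=I_0$ be such a stable superset of $\{v\}$, so that $|\partial I_0|\le D$. Given $I_t$, choose a bounded radius $r_t$ with $\bar I_t\subset B(v,r_t-5)$. Let $I_{t+1}$ be a stable set of bounded diameter containing all atoms whose cells meet $B(v,r_t+5)$. Put $M_t=\bar I_{t+1}\setminus\bar I_t$.

By Menger's theorem~\cite{Diestel}, there are vertex-disjoint paths, one from each atom of $\partial I_t$, which run through $M_t$ to $\partial I_{t+1}$. Otherwise fewer than $|\partial I_t|$ atoms outside $I_t$ would separate these two boundaries. After their removal, the component containing $I_t$ would be a finite set with a smaller boundary, contrary to stability. Direct the paths inwards and extend them to a forest on $M_t$ rooted in $\partial I_t$.

Start with the atoms of $\partial I_0$ as separate classes, and give each new atom the class of its root. By induction every class meets $\partial I_t$. Because of the paths, it also meets $\partial I_{t+1}$ and has a forest edge crossing the sphere of radius $r_t$ around $v$. The tetrahedra near this sphere have all their vertices in $M_t$. If there are at least two classes, follow these tetrahedra from such an edge of one class to an edge of another. The first tetrahedron not contained in the starting class allows an exchange, and we merge the two classes it joins. Thus $\bar I_D\setminus I_0$ is a single class. Make one more step, with $t=D$, and choose $R_1$ so that $\bar I_{D+1}\subset B(v,R_1-5)$.

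Do this around each $v_l$. The atoms whose cells meet $\bar B\setminus\bigcup_lB(v_l,R_1)$ form a connected set containing $\Sigma$. Give those outside $\Sigma$ a forest rooted in $\Sigma$. Attach the remaining atoms of $M_0$ to the trees already built. Each atom near $v_l$ now belongs to the class of $v_l$ or to a tree rooted in $\Sigma$. Follow a generic ray from the sphere of radius $r_D$ around $v_l$ outwards. The first tetrahedron on it lies in the class of $v_l$, and none of them touches $\bar I_D$. The first one not contained in the class therefore allows an exchange, in the forest built after step $D-1$. This joins the class to $\Sigma$. \eop

\noindent\emph{Proof of Theorem \ref{th:rank}(b).} Call $v$ \emph{$\ell$-good} if the equations at the atoms within distance $\ell$ of $v$ force $p$ to be constant on $v$ and its neighbors. Otherwise call it \emph{$\ell$-bad}. Let $\beta(\ell)$ be the largest number of $\ell$-bad atoms in a ball of radius $\ell$. We will show that for $\ell>R_1$
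\begin{equation}
 \beta(10\ell)\le C\beta(\ell)/\ell .
 \label{eq:rec}
\end{equation}
The argument compares a volume with a surface, in the spirit of Burton and Keane~\cite{BK}.

Fix a center $o$. A given cell meets the sphere of radius $r$ around $o$ only for $r$ in an interval of length at most 2. So for some $r\in[2\ell,3\ell]$ the set $\Sigma$ of the ball $B(o,r)$ contains at most $C\beta(\ell)/\ell$ atoms that are $\ell$-bad. Let $v_1,\dots,v_s$ be a maximal set of $10\ell$-bad atoms in $B(o,\ell)$ more than $2R_1$ apart. From now on put $I_l=I(v_l)$.

For $0\le l\le s$ let $Z_l$ be the space of pressures on $(M_0\cup\Sigma)\setminus(I_1\cup\dots\cup I_l)$ with two properties. They satisfy the equations on $M_0\setminus(\bar I_1\cup\dots\cup\bar I_l)$, and they agree across each edge of $\Sigma$ having an $\ell$-good end. Since $\Sigma$ is connected, their values on $\Sigma$ have at most $1+C\beta(\ell)/\ell$ free parameters. Lemmas~\ref{le:pole} and~\ref{le:route} give
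\begin{equation}
 \dim Z_s\le1+C\beta(\ell)/\ell .
 \label{eq:up}
\end{equation}

The restriction map $Z_{l-1}\to Z_l$ is injective. This is Lemma~\ref{le:pole} for pressures supported on $I_l$ and a forest rooted in $\partial I_l$. Suppose that the map is also onto. This is an equality of generic dimensions, so it holds for every generic choice of the positions of $I_l$. But $Z_l$ does not depend on these positions. Each element of $Z_l$ therefore extends to every copy in Lemma~\ref{le:copies}. We take the given positions as one of the copies, and conclude that every element of $Z_{l-1}$ is constant on $\bar I_l$.

On the other hand, $v_l$ is $10\ell$-bad. Some $p$ satisfies all equations within distance $10\ell$ of $v_l$ and is not constant on $\bar I_l$. These equations include those on $M_0$ and those within distance $\ell$ of $\Sigma$. So $p$ restricts to an element of $Z_{l-1}$, a contradiction.

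Thus the dimension grows at every step. As $Z_0$ contains the constants, $\dim Z_s\ge s+1$. By (\ref{eq:up}) and the maximality of $v_1,\dots,v_s$, the ball $B(o,\ell)$ contains at most $C\beta(\ell)/\ell$ atoms that are $10\ell$-bad. Covering a ball of radius $10\ell$ by such balls gives (\ref{eq:rec}).

Since $\beta(\ell)\le C\ell^3$, four applications of (\ref{eq:rec}) give $\beta(10^4\ell)\le C/\ell$. This is less than 1 for a large $\ell$ depending only on $a$. Hence all atoms are $R$-good with $R=10^4\ell$. For $L>2R+8$ the atoms entering the equations around one atom are distinct in the periodic box, and their actual positions are generic almost everywhere. Goodness of $i$ says that $e_i-e_j$ is orthogonal to the left null space of the columns of $W$ belonging to the atoms within distance $R$ of $i$. So it lies in the span of those columns. \eop

\section{The derivation of the long-wave estimate}

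Let us write $f=\bar f+\nabla\phi+\curl\Psi$, where $\bar f$ is constant and $\Psi$ is periodic and divergence free. Then $Qf=\nabla\phi$ and $\|\nabla^2\phi\|^2+\|\nabla^2\Psi\|^2=\|\nabla f\|^2$. The constant belongs to $\ker W$. We will construct a random function $\mu\ge0$, independent of $f$, such that in almost every sample and for all $f$
\begin{equation}
 \|\PL\Pi f-Qf\|^2\le C\|\nabla f\|^2+C\int\mu\,|\nabla^2\Psi|^2 .
 \label{eq:path}
\end{equation}
For bounded $L$ this follows from the Poincar\'e inequality with $\mu=0$, so we take $L$ large.

\emph{The gradient part.} The divergence theorem gives $\sum_jS_{ij}({\bf c}_{ij}-{\bf r}_i)\otimes{\bf n}_{ij}=V_i\,\mathbf 1$. Hence $G$ is exact on linear functions, as is well known~\cite{Kincl}. Put $p_i=\phi({\bf r}_i)$. The Bramble--Hilbert lemma~\cite{BS} on the balls $B({\bf r}_i,3)$ gives $\|Gp-\Pi\nabla\phi\|\le C\|\nabla^2\phi\|$. Also $\|\Pi\nabla\phi-\nabla\phi\|\le C\|\nabla^2\phi\|$ by the Poincar\'e inequality on the cells. Since $\PL Gp=Gp$, we get
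\[
 \|\PL\Pi\nabla\phi-\nabla\phi\|\le C\|\nabla f\|.
\]

\emph{Poor atoms.} Call $i$ \emph{poor} if, for some neighbor $j$, there is no solution $d^{ij}$ as in Theorem~\ref{th:rank}(b) with norm at most $H$. This depends only on the atoms within distance $R+4$ of $i$. There are finitely many combinatorial types of such neighborhoods. For each type, $d^{ij}$ can be chosen as a rational function of the positions. So the Lebesgue measure of the poor neighborhoods tends to zero as $H\to\infty$.

Divide the box into equal cubes with side between 10 and 20, and mark those containing a poor atom. By property (ii), the probability of a mark is at most $\theta(H)$, where $\theta(H)\to0$ uniformly in $L$. Link two marked cubes if their indices differ by at most 3 in every direction. There are at most $C^n$ linked sets of $n$ cubes containing a given cube. By property (i), each is fully marked with probability at most $\theta^{cn}$. We fix $H$ so large that a given cube belongs to a cluster of size $n$ with probability at most $e^{-n}$.

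For each cluster $\mathcal C$, of size $n_{\mathcal C}$, take a cutoff $\chi_{\mathcal C}$ with bounded first and second derivatives. It equals 1 within distance 4 of $\mathcal C$ and vanishes beyond distance 8. The supports are disjoint, and each lies in a ball $B_{\mathcal C}$ of radius $Cn_{\mathcal C}$. Let $\mu({\bf r})$ be the sum of $n_{\mathcal C}^4$ over the clusters whose doubled ball $2B_{\mathcal C}$ contains ${\bf r}$. If $n_*$ is the largest size in this sum, then $\mu\le Cn_*^7$. The probability that $n_*\ge n$ is at most $Ce^{-n/2}$. Therefore, at every point,
\begin{equation}
 \Ex\,\mu\le C,\qquad \Ex\,[\mu\,\mathbf 1_{\mu>T}]\le C\exp(-cT^{1/7}).
 \label{eq:mu}
\end{equation}
If some $B_{\mathcal C}$ has radius at least $L/2$, then $\mu\ge cL^4$ everywhere. In that case (\ref{eq:path}) follows from $\|\curl\Psi\|\le L\|\nabla^2\Psi\|$. We assume from now on that all radii are smaller.

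\emph{The solenoidal part.} We first make the field constant around the poor atoms, as one does around rigid particles in the theory of suspensions~\cite{DG}. Let $\Psi_{\mathcal C}$ be the affine function with the same mean and mean gradient as $\Psi$ on $B_{\mathcal C}$. Put
\[
 \tilde f=\curl\Big[\Psi-\sum_{\mathcal C}\chi_{\mathcal C}(\Psi-\Psi_{\mathcal C})\Big].
\]
This field is divergence free, and it is constant on $B({\bf r}_i,3)$ for every poor atom $i$. Two applications of the Poincar\'e inequality on each $B_{\mathcal C}$ give
\begin{equation}
 \|\tilde f-\curl\Psi\|_{H^1}^2\le C\int\mu\,|\nabla^2\Psi|^2 .
 \label{eq:cut}
\end{equation}

Let $u=\Pi\tilde f$. The total flux of $\tilde f$ out of a cell is zero. So (\ref{eq:W}) can be written as $(Wu)_i=\sum_jF_{ij}$, where
\[
 F_{ij}=w_{ij}\big[({\bf r}_j-{\bf c}_{ij})\cdot{\bf u}_j-({\bf r}_i-{\bf c}_{ij})\cdot{\bf u}_i\big]
 -\int_{\text{facet }ij}\tilde f\cdot{\bf n}_{ij}\,dS=-F_{ji}.
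\]
The number $F_{ij}$ vanishes when $\tilde f$ is constant on $B({\bf r}_i,3)$. In particular it vanishes when $i$ or $j$ is poor. In general, the Poincar\'e and trace inequalities give $|F_{ij}|\le C\|\nabla\tilde f\|_{L^2(B({\bf r}_i,3))}$. Now put
\[
 u'=u-\sum_{\{i,j\}}F_{ij}\,d^{ij},
\]
where each pair of neighbors with $F_{ij}\ne0$ is counted once. Then $Wu'=0$ exactly. The $d^{ij}$ have norm at most $H$ and their supports have bounded overlap, so $\|u'-u\|\le C\|\nabla\tilde f\|$. Hence
\[
 \|\PL\Pi\curl\Psi\|\le\|\Pi\curl\Psi-u'\|\le\|\curl\Psi-\tilde f\|+C\|\nabla\tilde f\| .
\]
Together with (\ref{eq:cut}) and the estimate for the gradient part, this proves (\ref{eq:path}).

\medskip\noindent\emph{Proof of Theorem \ref{th:limit}.} Part (a) is the average of (\ref{eq:path}), by (\ref{eq:mu}).

For part (b), let $f^n$ keep the Fourier components of $u^n$ with $q\le1$. A segment of length at most 1 meets a bounded number of cells. By Parseval's identity,
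\[
 \|u^n-f^n\|^2+\|\nabla f^n\|^2\le C\int_{|{\bf h}|\le1}\|u^n(\cdot+{\bf h})-u^n\|^2\,d{\bf h}\le C\gamma(u^n)^2 .
\]
Since $u^n=\Pi u^n$, it follows that
\[
 \|\PL u^n-Qu^n\|\le\|\PL\Pi f^n-Qf^n\|+C\gamma(u^n).
\]
Let $\Psi^n$ be the potential of $f^n$. Each component of $\nabla^2\Psi^n({\bf r})$ is a linear functional of $u^n$. Its norm is bounded, because only $q\le1$ enters. Bessel's inequality then gives $\sum_n|\nabla^2\Psi^n({\bf r})|^2\le C$ at every point. We sum (\ref{eq:path}) over $n$. The region where $\mu\le T$ contributes at most $CT\sum_n\gamma(u^n)^2$. The rest contributes at most $C\int\mu\,\mathbf 1_{\mu>T}$, and (\ref{eq:mu}) gives (\ref{eq:modes}). \eop

\section{Plane waves and the longitudinal DOS}

Let ${\bf u}_i={\bf e}\exp(i{\bf q}\cdot{\bf r}_i)$ with $|{\bf e}|=1$ and ${\bf q}\ne0$. These values differ from the cell averages of the wave by $O(q)$. So in a disordered sample (\ref{eq:main}) gives
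\begin{equation}
 \Ex\,\frac{\|\PL u\|^2}{\|u\|^2}\le Cq^2\quad({\bf e}\perp{\bf q}),\qquad
 \Ex\,\frac{\|u-\PL u\|^2}{\|u\|^2}\le Cq^2\quad({\bf e}\parallel{\bf q}).
 \label{eq:pw}
\end{equation}
The power of $q$ is optimal. We have $Wu=W\PL u$ with $W$ bounded, and for ${\bf e}\perp{\bf q}$ expansion of (\ref{eq:W}) gives
\[
 |(Wu)_i|=\Big|\sum_jS_{ij}r_{ij}({\bf n}_{ij}\cdot{\bf q})({\bf n}_{ij}\cdot{\bf e})\Big|+O(q^2).
\]
If the tensors $\sum_jS_{ij}r_{ij}\,{\bf n}_{ij}\otimes{\bf n}_{ij}$ have a nonzero mean square anisotropy, some long transverse waves therefore have longitudinal weight at least $cq^2$.

The first bound in (\ref{eq:pw}) also holds for the original projector $\PL^0$, since it measures the distance to $\ker W$ in an equivalent norm. The range of $\PL^0$ consists of the fields $V_i(Gp)_i$. A longitudinal wave equals $Gp+O(q)$, and we may approximate it by the best multiple of $V_i(Gp)_i$. Its transverse weight under $\PL^0$ is thus at most
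\[
 (\delta+Cq)^2,\qquad \delta^2=1-\langle V\rangle^2/\langle V^2\rangle ,
\]
where the brackets denote averages over the atoms. So the original definition is accurate when the cell volumes are nearly equal, and the weighted one needs no such condition.

Let us show that disorder is needed. Place atoms at the centers of the faces of the unit cubic grid. They form three sublattices $\alpha=x,y,z$, labeled by the face normals ${\bf e}_\alpha$. Each cell is a square bipyramid of volume $1/3$, so $\PL=\PL^0$. An atom of type $\alpha$ has eight neighbors at $(\pm{\bf e}_\alpha\pm{\bf e}_\beta)/2$, $\beta\ne\alpha$. The corresponding facets have $w=1/2$ and centroids at $\pm{\bf e}_\alpha/6\pm{\bf e}_\beta/3$. For a Bloch pressure with amplitudes $p_\beta$, formula (\ref{eq:G}) gives the amplitudes
\[
 (Gp)_\alpha=i\sum_{\beta\ne\alpha}p_\beta\,(s_\alpha c_\beta\,{\bf e}_\alpha+2c_\alpha s_\beta\,{\bf e}_\beta),
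 \qquad s_\alpha=\sin\frac{q_\alpha}2,\quad c_\alpha=\cos\frac{q_\alpha}2 .
\]
Take the transverse wave with ${\bf q}=(k,k,0)$ and ${\bf e}=(1,-1,0)/\sqrt2$. It is odd under the reflection $x\leftrightarrow y$, so only the pressure $(p_x,p_y,p_z)=(1,-1,0)$ contributes. Write $s=\sin(k/2)$ and $c=\cos(k/2)$. Summed over the three sublattices, the overlap of the wave with $Gp$ has modulus $|s|(2c+4)/\sqrt2$. The squared norms are $3$ and $s^2(10c^2+8)$. Therefore
\begin{equation}
 \frac{\|\PL u\|^2}{\|u\|^2}=\frac{(c+2)^2}{3(5c^2+4)}\ \longrightarrow\ \frac13\qquad(k\to0).
\end{equation}
After arbitrarily small independent shifts of the atoms, (\ref{eq:pw}) applies and the mean weight tends to zero. The limits of long waves and weak disorder do not commute.

Now consider the partial DOS of Ref.~\cite{BFTP},
\[
 g_\textsc{l}(\omega)=\frac1{3N}\sum_n|\PL^0u^n|^2\,\delta(\omega-\omega_n),
\]
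where $u^n$ are orthonormal eigenmodes. The matrix $AA^T$ inverted there is always singular, because the total volume is fixed. By Theorem~\ref{th:rank}(a), this is its only zero mode for almost every configuration. With the pseudoinverse, $\PL^0$ has trace $N-1$. For any interatomic forces we obtain the sum rules
\begin{equation}
 \int g_\textsc{l}(\omega)\,d\omega=\frac{N-1}{3N},\qquad
 \int g_\textsc{t}(\omega)\,d\omega=\frac{2N+1}{3N}.
\end{equation}

Theorem~\ref{th:limit}(b) controls the low-frequency part of the spectrum. Suppose that the modes below a small frequency $\omega$ satisfy the stability bound $\gamma(u^n)\le C\omega$, and that their mean number is at least $cL^3\omega^3$. Taking $T$ to be a large multiple of $|\ln\omega|^7$, we find that the mean of $\|\PL u^n-Qu^n\|^2$ per mode is $O(\omega^2|\ln\omega|^7)$. By the Cauchy--Schwarz inequality, the integrated longitudinal DOS computed with $\PL$ and with $Q$ then differ on average by a fraction $O(\omega|\ln\omega|^{7/2})$ of the total integrated DOS. This estimate is uniform in $L$ and does not assume that the modes are plane waves.

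\section{Conclusion}

We have proved that the volume-weighted Voronoi decomposition extends the usual decomposition into longitudinal and transverse waves. In a disordered sample the error in polarization weight is of order $q^2$, while in a crystal it can stay finite. The reason is that generic positions allow any local change of cell volumes with zero sum to be undone locally. For almost every configuration the longitudinal subspace has dimension $N-1$.

The constants in our estimates are not explicit, so the results do not locate the crossover at 7 THz found numerically in amorphous silicon. Properties (i) and (ii) are assumptions on the structure; we have not derived them for a particular quench. Theorem~\ref{th:rank} does not use them.

\end{document}
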